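\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nop}{\hat N}
\newcommand{\muG}{\mu_{\mathrm{GCE}}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\begin{frontmatter}

\title{Quantum canonical ensemble: the projection operator for interacting particles at any temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Number projection expresses canonical quantities as angular integrals over grand-canonical traces. We control these integrals for interacting fermions and hard-core bosons on a lattice of $V$ modes, for short-range interactions of any strength and at any nonzero temperature. The normalized integrand at angle $\theta$ is bounded by $\exp(-\theta^2V/K_0)$ on the whole circle, and a similar bound holds for correlation functions of every order. The partition functions obey $Z_N^2\le(1+K_0/\min(N,V-N))Z_{N-1}Z_{N+1}$, a quantum counterpart of Ginibre's inequality. The constant $K_0$ is independent of $N$ and $V$. It grows exponentially with the inverse temperature, which cannot be avoided. In a box of side $L$ in $d\ge2$ dimensions, the chemical potential $\mu_N=F_{N+1}-F_N$ is then within $O(L^{-1/2})$ of the grand-canonical one, even at phase coexistence. Where the compressibility is bounded, $O(\ln(1/\epsilon))$ angles give $Z_N$ to relative accuracy $\epsilon$, along with the correlation functions, however large the system is.
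\end{abstract}

\end{frontmatter}

\section{Introduction}

Quantum statistics at a fixed particle number $N$ is hard because the constraint couples all modes. Magnus, Lemmens and Brosens \cite{MLB} removed the constraint with a projection operator, which turns the partition function $Z_N$ and the correlation functions into integrals over an angle $\theta$. They evaluated the integrands for free particles. For a free electron gas they also observed numerically that the free energy difference $\mu_N=F_{N+1}-F_N$ approaches the grand-canonical chemical potential. The free theory has since been developed much further, with better recursions and correlation functions of all orders \cite{TK,Sch,MB,BYD,Ant}.

With interactions the integral representation remains exact, and it is used in Monte Carlo work \cite{Ormand}, but the integrand is no longer explicit. It is then unclear which angles matter, and whether $Z_N$ varies regularly enough with $N$ for $\mu_N$ to be a chemical potential. For classical gases such questions are addressed by the estimates of Dobrushin and Tirozzi \cite{DT} and by Ginibre's inequality \cite{Gin}. Both rely on positive Boltzmann weights of configurations. For quantum lattice systems, the closest estimates of the integrand that we know assume high temperature \cite{LRB}, or assume decay of correlations and concern small angles \cite{CBGAS}.

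Here we answer both questions for interacting lattice fermions and hard-core bosons without these assumptions. Section~\ref{sec:setting} specifies the systems and introduces a substitute for the free-particle operator identity used in Ref.~\cite{MLB}. Section~\ref{sec:gauss} derives a Gaussian bound on the integrand at all angles, Eq.~(\ref{eq:main1}). Section~\ref{sec:add} derives a bound on $\mu_N-\mu_{N-1}$ for every $N$, Eq.~(\ref{eq:main2}). These two inequalities are the main results and, to our knowledge, both are new.

Section~\ref{sec:box} compares the two chemical potentials of a gas in a box. Section~\ref{sec:corr} reduces the projection to a number of angles that does not grow with the system. Two appendices supply the technical estimates. Continuum gases, unscreened Coulomb forces and bosons with unbounded occupation are not covered, and numerical constants are not optimized.

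\section{The canonical partition function of interacting particles}\label{sec:setting}

Consider $V$ modes $x$, each standing for a site together with a spin or orbital index. The destruction operators satisfy $c_x^2=0$ and $c_xc_x^\dagger+c_x^\dagger c_x=1$. Operators $c_x,c_x^\dagger$ of different modes anticommute for fermions and commute for hard-core bosons. Let
\begin{equation}
 \Nop=\sum_xc_x^\dagger c_x,\qquad H=\sum_Xh_X,\qquad [h_X,\Nop]=0 .
\end{equation}
Each $h_X$ is Hermitian and \emph{supported} in the set $X$, meaning that it is a polynomial in the $c_x,c_x^\dagger$ with $x\in X$. Two modes are neighbours if they lie in a common $X$ with $h_X\ne0$. This defines a graph distance, and $\Lambda_r(x)$ denotes the ball of radius $r$ around $x$. We assume only that, for all $x$,
\begin{equation}
 |\Lambda_1(x)|\le D,\qquad \sum_{X\ni x}\|h_X\|\le J, \label{eq:hyp}
\end{equation}
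with $D\ge2$. In particular $|\Lambda_r(x)|\le D^r$. Hubbard models in any dimension qualify, with either sign of the coupling, with magnetic fields and with bounded disorder.

As $J$ is only an upper bound, we may assume $\beta J\ge1$, where $\beta$ is the inverse temperature. In derivations we set $J=1$. The letter $K$ denotes a constant of the form $\e^{C\beta J}$, where $C>0$ depends on $D$ alone and may change from line to line. We write $K_0$ for one such constant, large enough for both main results.

For an operator $A$ commuting with $\Nop$, the projector $P_N$ onto $N$ particles gives the canonical average as \cite{MLB}
\begin{equation}
\begin{split}
 Z_N\langle A\rangle_N&=\Tr(P_N\e^{-\beta H}A)
 =\frac1{2\pi}\int_{-\pi}^{\pi}\e^{-\im N\theta}G_A(\theta)\,\dd\theta,\\
 G_A(\theta)&=\Tr(\e^{-\beta H}\e^{\im\theta\Nop}A).
\end{split}\label{eq:proj}
\end{equation}
We write $G=G_1$ and $F_N=-\beta^{-1}\ln Z_N$.

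For free particles one evaluates $G_A$ by moving destruction operators through $\e^{-\beta H}$. With interactions, the resulting operators $\e^{\tau H}c_x\e^{-\tau H}$ are not under control at large $\tau$. A short average over real time repairs this, as it does in the theory of quantum Gibbs samplers \cite{CKG,CR}. Let $H_{x,r}$ be the sum of the $h_X$ with $\operatorname{dist}(x,X)<r$, and put
\begin{equation}
 b_{x,r}=\int f(t)\,\e^{\im tH_{x,r}}c_x\e^{-\im tH_{x,r}}\,\dd t,\qquad
 b_{x,r}[\tau]=\e^{\tau H_{x,r}}b_{x,r}\e^{-\tau H_{x,r}} . \label{eq:b}
\end{equation}
These operators are supported in $\Lambda_r(x)$ and lower the particle number by one. For $r\ge V$ one may replace $H_{x,r}$ by $H$, and we then write $b_x$ and $b_x[\tau]$. Set $b_{x,-1}=0$ and $w=D^8$. In \ref{app:filter} we construct $f$ such that, for all $r\ge0$ and $|\tau|\le\beta/2$,
\begin{gather}
 \|b_{x,r}\|\le1,\qquad b_{x,r}^\dagger b_{x,r}+b_{x,r}b_{x,r}^\dagger\ge\tfrac12, \label{eq:P1}\\
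 \|b_{x,r}[\tau]-b_{x,r-1}[\tau]\|\le Kw^{-r}, \label{eq:P2}\\
 \big\|\big[H-H_{x,r},b_{x,r}[\tau]\big]\big\|\le Kw^{-r}, \label{eq:P3}\\
 \sum_xb_x^\dagger b_x\ge\tfrac12\Nop,\qquad \sum_xb_xb_x^\dagger\ge\tfrac12(V-\Nop). \label{eq:P4}
\end{gather}

We shall treat operators $T$ as vectors, with scalar product $\langle T,T'\rangle=\Tr T^\dagger T'$ and norm $\|T\|_2$. Adjoints and norms of linear maps on these vectors refer to this scalar product. A map is supported in $X$ if it is a sum of maps $T\mapsto YTY'$, where $Y$ and $Y'$ are supported in $X$ and are both even or both odd polynomials. Maps with disjoint supports commute, because fermionic signs occur in pairs.

Call a family of maps $\mathcal O_x$ \emph{localized} if $\mathcal O_x=\sum_{j\ge0}\mathcal O_{x,j}$, with $\mathcal O_{x,j}$ supported in $\Lambda_j(x)$ and of norm at most $Kw^{-j}$. The maps used below contain two factors of the type $b_{x,r}[\tau]$ or $b_{x,r}[\tau]^\dagger$. Telescoping in the radius and using (\ref{eq:P2}) shows that they and their adjoints are localized, with $K$ independent of $r$. The balls $\Lambda_j(x)$ and $\Lambda_{j'}(y)$ meet for at most $D^{j+j'}$ modes $y$. Any two localized families therefore satisfy
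\begin{equation}
 \sum_y\|[\mathcal O_x,\mathcal O'_y]\|\le2K^2\sum_{j,j'\ge0}(D/w)^{j+j'}\le8K^2 . \label{eq:comm}
\end{equation}

\section{The generating function: a Gaussian bound}\label{sec:gauss}

\emph{Under assumption (\ref{eq:hyp}), every operator $A$ that commutes with $\Nop$ and is supported on $\ell$ modes satisfies}
\begin{equation}
 |G_A(\theta)|\le\e^{\ell}\,\|A\|\,G(0)\,\exp\left(-\frac{\theta^2V}{K_0}\right),\qquad|\theta|\le\pi . \label{eq:main1}
\end{equation}
The partition function corresponds to $A=1$ and $\ell=0$.

By complex conjugation it suffices to prove this for $0<\theta\le\pi$. Introduce the unit vectors
\begin{equation}
 \Omega=\frac{\e^{-\beta H/2}}{\sqrt{G(0)}},\qquad\Omega_\pm=\e^{\pm\im\theta\Nop/2}\Omega,
 \qquad\text{so that}\quad\frac{G_A(\theta)}{G(0)}=\langle\Omega_-,A\Omega_+\rangle .
\end{equation}
We construct two maps that nearly annihilate $\Omega_+$ and $\Omega_-$ respectively, although their sum is positive and extensive. This forces the overlap to be small.

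Fix a radius $r$, to be chosen later. Put $B_{x,-1}=b_{x,r}$ and $B_{x,+1}=b_{x,r}^\dagger$, so that $B_{x,q}$ changes the particle number by $q$. Let $B_{x,q}[\tau]=\e^{\tau H_{x,r}}B_{x,q}\e^{-\tau H_{x,r}}$ and
\begin{equation}
 \cD_{x,q}T=B_{x,q}^\dagger\big(B_{x,q}T-TB_{x,q}[\beta/2]\big). \label{eq:D}
\end{equation}
For $r\ge V$ these maps annihilate $\Omega$ exactly. Annihilators of this kind are known from the preparation of thermofield doubles \cite{CFHL,YTZ}. We need a further property, proved in \ref{app:two}: at finite $r$ the errors multiply. If the balls $\Lambda_{r+1}(x_1),\dots,\Lambda_{r+1}(x_n)$ are pairwise disjoint, then
\begin{equation}
 \|\cD_{x_n,q_n}\cdots\cD_{x_1,q_1}\Omega\|_2\le(Kw^{-r})^n . \label{eq:mult}
\end{equation}

Now define
\begin{equation}
 \cR_x^\pm T=\mp\im\sum_{q=\pm1}q\,B_{x,q}^\dagger\big(\e^{\pm\im q\theta/2}B_{x,q}T-TB_{x,q}[\beta/2]\big).
\end{equation}
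Up to a phase, each summand is $\cD_{x,q}$ conjugated by left multiplication with $\e^{\pm\im\theta\Nop/2}$. Hence (\ref{eq:mult}) carries over to products of the $\cR_x^\pm$ acting on $\Omega_\pm$. In the sum of the two maps the right multiplications cancel:
\begin{equation}
 (\cR_x^++\cR_x^-)T=2\sin(\theta/2)\,(b_{x,r}^\dagger b_{x,r}+b_{x,r}b_{x,r}^\dagger)T .
\end{equation}
By (\ref{eq:P1}), $\cR_x^++\cR_x^-\ge\sin(\theta/2)\ge\theta/\pi$.

Each ball of radius $r+1$ meets at most $m=D^{2r+2}$ such balls. Let $\cR^\pm$ be the sum of the $\cR_x^\pm$ over those $x$ for which $\Lambda_r(x)$ avoids the support of $A$. The number $V'$ of such $x$ is at least $V-m\ell$. Write $\cS=(\cR^-)^\dagger$. The Hermitian part of $\cS+\cR^+$ is then at least $\theta V'/\pi$.

For the rest of the proof we fix one constant $K$, independent of $r$ and $\theta$, such that
\begin{equation}
 \|\cR_x^\pm\|\le K,\qquad\|[\cS,\cR^+]\|\le KV',\qquad
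 \|\cR_{x_n}^\pm\cdots\cR_{x_1}^\pm\Omega_\pm\|_2\le(Kw^{-r})^n. \label{eq:three}
\end{equation}
The last inequality is for pairwise disjoint balls $\Lambda_{r+1}(x_j)$. Such a $K$ exists by (\ref{eq:comm}) and (\ref{eq:mult}). Put
\begin{equation}
 \eta=\frac{\theta}{64\pi w^2K^5},
\end{equation}
and let $r$ be the smallest integer with $Kw^{-r}\le\eta$. Then $m^2=w^{(r+1)/2}\le w(K/\eta)^{1/2}$, and therefore
\begin{equation}
 8K^2m^2\eta\le1 . \label{eq:small}
\end{equation}
Left multiplication by $A$ commutes with $\cS$. With $\cY(u)=\e^{-u\cS}\e^{-u\cR^+}$ we thus have
\begin{equation}
 \langle\Omega_-,A\Omega_+\rangle=\big\langle\e^{\eta\cR^-}\Omega_-,\;A\,\cY(\eta)\,\e^{\eta\cR^+}\Omega_+\big\rangle. \label{eq:split}
\end{equation}
It remains to bound the two vectors and the map $\cY(\eta)$.

For the vectors, expand $(\cR^\pm)^n\Omega_\pm$ as a sum over sequences $x_1,\dots,x_n$, where $x_1$ acts first. Call $x_j$ new if $\Lambda_{r+1}(x_j)$ is disjoint from all earlier balls. A new factor commutes with all earlier factors, so the new factors can be made to act first. Their balls are pairwise disjoint. By (\ref{eq:three}), each new factor then costs at most $\eta$ and each other factor at most $K$. After $j$ steps there are at most $V'$ new choices and at most $jm$ others. Hence
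\begin{equation}
 \|\e^{\eta\cR^\pm}\Omega_\pm\|_2\le\sum_{n\ge0}\frac{\eta^n}{n!}\prod_{j=0}^{n-1}(\eta V'+Kmj)
 =(1-\eta Km)^{-\eta V'/(Km)}\le\e^{2\eta^2V'}, \label{eq:vec}
\end{equation}
where the last step uses $\eta Km\le1/2$.

For the map, differentiation gives
\begin{equation}
 \frac{\dd\cY}{\dd u}=-\big(\cS+\e^{-u\cS}\cR^+\e^{u\cS}\big)\cY .
\end{equation}
In an $n$-fold commutator of $\cS$ with $\cR^+$, each added ball must meet an earlier one. Its norm is thus at most $V'K(2Km)^nn!$. We use this for $n\ge2$ and (\ref{eq:three}) for $n=1$. For $0\le u\le\eta$, condition (\ref{eq:small}) yields
\begin{equation}
 \|\e^{-u\cS}\cR^+\e^{u\cS}-\cR^+\|\le uKV'+2V'K(2Kmu)^2\le2uKV' .
\end{equation}
Every $T$ therefore obeys
\begin{equation}
 \frac{\dd}{\dd u}\|\cY T\|_2^2\le-2V'\Big(\frac\theta\pi-2uK\Big)\|\cY T\|_2^2,
\end{equation}
which integrates to $\|\cY(\eta)\|\le\exp[-V'(\eta\theta/\pi-K\eta^2)]$.

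Insert this and (\ref{eq:vec}) into (\ref{eq:split}). Since $(K+4)\eta\le\theta/(2\pi)$,
\begin{equation}
 \frac{|G_A(\theta)|}{G(0)}\le\|A\|\exp\Big(-\frac{\eta\theta}{2\pi}(V-m\ell)\Big).
\end{equation}
By (\ref{eq:small}), $\eta\theta m/(2\pi)\le1$. This proves (\ref{eq:main1}) for any $K_0\ge128\pi^2w^2K^5$.

The form of the exponent cannot be improved. For $H=J\Nop$ and $\nu=1/(1+\e^{\beta J})$ one has
\begin{equation}
 |G(\theta)|/G(0)=\big[1-4\nu(1-\nu)\sin^2(\theta/2)\big]^{V/2}.
\end{equation}
The exponent is of order $\theta^2V$, and the limit $\theta\to0$ requires $K_0\ge2\e^{\beta J}$.

In general, the limit $\theta\to0$ of (\ref{eq:main1}) says that the grand-canonical variance of $\Nop$ is at least $2V/K_0$. Lower bounds on thermal variances were obtained before in Ref.~\cite{AAKS}, but they say nothing about finite angles. At $\theta=\pi$, Eq.~(\ref{eq:main1}) shows that the probabilities of even and odd $N$ differ by an amount exponentially small in $V$. A related qualitative obstruction to parity-twisted equilibrium in infinite systems is due to Buchholz and Longo \cite{BL}.

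\section{Addition energies}\label{sec:add}

\emph{Under assumption (\ref{eq:hyp}), for every $1\le N\le V-1$ and with $\tilde N=\min(N,V-N)$,}
\begin{equation}
 Z_N^2\le\Big(1+\frac{K_0}{\tilde N}\Big)Z_{N-1}Z_{N+1},
 \qquad\text{\emph{and hence}}\qquad
 \mu_N-\mu_{N-1}\le\frac{K_0}{\beta\tilde N}. \label{eq:main2}
\end{equation}
The classical prototype is Ginibre's inequality \cite{Gin}, whose proof also rests on the Schwarz inequality. For quantum ground states, Tasaki and Watanabe \cite{TW} showed that the charge gap vanishes in the presence of off-diagonal long-range order. Equation (\ref{eq:main2}) concerns nonzero temperature and needs no order of any kind.

The exchange $c_x\leftrightarrow c_x^\dagger$ preserves (\ref{eq:hyp}) and replaces $N$ by $V-N$, so we may assume $N\le V/2$. Define
\begin{equation}
 \Omega_N=P_N\e^{-\beta H/2},\qquad Q=\sum_xb_x^\dagger b_x,\qquad
 \cB T=\sum_xb_x^\dagger\,T\,b_x[\beta/2].
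\end{equation}
Then $\|\Omega_N\|_2^2=Z_N$. The map $\cB$ takes operators on the $N$-particle space to operators on the $(N+1)$-particle space. From $b_x\Omega_{N+1}=\Omega_Nb_x[\beta/2]$ we obtain the exact recurrence relation
\begin{equation}
 Q\,\Omega_{N+1}=\cB\,\Omega_N . \label{eq:rec}
\end{equation}
By (\ref{eq:comm}), $\|[\cB,\cB^\dagger]\|\le KV$. In \ref{app:two} we also show that, for any $T$,
\begin{equation}
 \sum_x\|b_x[-\beta/2]\,T\|_2^2+\sum_x\|[b_x,Q]\,T\|_2^2\le K\|\Nop^{1/2}T\|_2^2 . \label{eq:rel}
\end{equation}

We start with a rough comparison of neighbouring partition functions. The adjoint of $b_x^\dagger\Omega_N$ is $b_x[-\beta/2]\Omega_{N+1}$. Thus (\ref{eq:P4}) and (\ref{eq:rel}) give
\begin{equation}
 \tfrac12(V-N)Z_N\le\sum_x\|b_x^\dagger\Omega_N\|_2^2\le K(N+1)Z_{N+1},
\end{equation}
whence $VZ_N\le KNZ_{N+1}$. On the $N$-particle space $Q\ge N/2$, so we may put $T=Q^{-1}\Omega_N$. This vector satisfies
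\begin{equation}
 V\|T\|_2^2\le\frac{4VZ_N}{N^2}\le\frac KN\,Z_{N+1}. \label{eq:T}
\end{equation}

By (\ref{eq:rec}), $Z_N=\langle T,Q\Omega_N\rangle=\langle\cB^\dagger T,\Omega_{N-1}\rangle$. The Schwarz inequality and the bound on $[\cB,\cB^\dagger]$ lead to
\begin{equation}
 \frac{Z_N^2}{Z_{N-1}}\le\|\cB^\dagger T\|_2^2\le\|\cB T\|_2^2+KV\|T\|_2^2 . \label{eq:CS}
\end{equation}
To estimate $\cB T$, commute $Q$ through $\cB$ and use (\ref{eq:rec}) again:
\begin{equation}
 Q\,(\cB T-\Omega_{N+1})=\sum_x[b_x,Q]^\dagger\,T\,b_x[\beta/2].
\end{equation}
Let $T'$ be an operator on the $(N+1)$-particle space with $\|T'\|_2=1$. Its scalar product with the right-hand side is bounded in modulus by
\begin{equation}
 \Big(\sum_x\|[b_x,Q]T'\|_2^2\Big)^{1/2}\Big(\sum_x\|Tb_x[\beta/2]\|_2^2\Big)^{1/2}
 \le K\sqrt{(N+1)V}\,\|T\|_2 ,
\end{equation}
according to (\ref{eq:rel}) and (\ref{eq:P2}). On that space $Q\ge(N+1)/2$, so (\ref{eq:T}) gives
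\begin{equation}
 \|\cB T-\Omega_{N+1}\|_2\le K\sqrt{V/N}\,\|T\|_2\le\frac KN\sqrt{Z_{N+1}} .
\end{equation}
The right-hand side of (\ref{eq:CS}) is therefore at most $[(1+K/N)^2+K/N]Z_{N+1}$, which proves (\ref{eq:main2}).

Again the form of the bound is optimal. For $H=0$ the ratio $Z_N^2/(Z_{N-1}Z_{N+1})$ equals $(1+1/N)(1+1/(V-N))$. For two modes of energies $\pm J$ and $N=1$ it equals $4\cosh^2\beta J$, so $K_0$ must grow exponentially with $\beta J$.

\section{An interacting gas in a $d$-dimensional box}\label{sec:box}

Let $\muG$ be the chemical potential at which the grand-canonical mean particle number is $N$, and let
\begin{equation}
 p_n=\frac{Z_n\e^{\beta\muG n}}{\sum_{n'}Z_{n'}\e^{\beta\muG n'}}
\end{equation}
be the corresponding distribution. The first difference $\ln p_{N+1}-\ln p_N$ equals $\beta(\muG-\mu_N)$. By (\ref{eq:main2}), the second differences of $\ln p_n$ are at least $-2K_0/\tilde N$ for $|n-N|\le\tilde N/2$. Summing them gives
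\begin{equation}
 \ln p_{N+j}\ge\ln p_N+\beta(\muG-\mu_N)\,j-\frac{2K_0j^2}{\tilde N},\qquad|j|\le\tilde N/2 . \label{eq:par}
\end{equation}
This step does not use that $N$ is the mean of the distribution.

Now place the modes on a cube of side $L$ in $\mathbb Z^d$, with a fixed number of modes per site. Let the interaction have a fixed range, with open or periodic boundary conditions. Translation invariance is not required. Assume $\tilde N\ge\alpha V$ for a fixed $\alpha>0$. Constants $C'$ may depend on these fixed data and on $\beta$, $J$ and $D$, but not on $L$ or $N$. \emph{For all sufficiently large $L$,}
\begin{equation}
 |\mu_N-\muG|\le C'\begin{cases}L^{-1/2}&\text{for }d\ge2,\\ L^{-1/2}\ln L&\text{for }d=1.\end{cases} \label{eq:mu}
\end{equation}
No assumption about phases is made, so critical points and coexistence regions are included.

To derive (\ref{eq:mu}) we need a lower bound on $p_N$. Let $\check F$ be the convex envelope of $n\mapsto F_n$ and let $\delta=\max_n(F_n-\check F(n))$. We bound $\delta$ by the one-dimensional Shapley--Folkman argument \cite{Starr}.

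Cut a box into two parts, with free energies $F^{(1)},F^{(2)}$ and corresponding numbers $\delta_1,\delta_2$. Let $W$ be the sum of the terms connecting the parts. Without $W$, the partition function is a convolution with at most $V+1$ terms. Hence $F_n$ differs from
\begin{equation}
 E_n=\min_u\big(F^{(1)}_u+F^{(2)}_{n-u}\big)
\end{equation}
by at most $\|W\|+\beta^{-1}\ln(V+1)$. The same minimum, formed with the convex envelopes and real $u$, is a convex minorant of $E_n$. It is attained where $u$ or $n-u$ is a vertex or endpoint of the respective envelope. There both arguments are integers and one envelope equals its free energy. The minorant is therefore within $\max(\delta_1,\delta_2)$ of $E_n$, and
\begin{equation}
 \delta\le\max(\delta_1,\delta_2)+2\|W\|+2\beta^{-1}\ln(V+1).
\end{equation}

First remove any terms that wrap around the boundary, which changes $\delta$ by at most $C'L^{d-1}$. Then halve the box in each direction in turn until single sites remain. This takes $\lceil\log_2L\rceil$ rounds, and after $k$ rounds $\|W\|\le C'\lceil2^{-k}L\rceil^{d-1}$. Summation gives $\delta\le C'(L^{d-1}+\ln^2L)$.

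Since $\sum_nnp_n=N$, Jensen's inequality gives $F_N\le\delta+\sum_np_nF_n$. In terms of $p_n$ this reads
\begin{equation}
 -\ln p_N\le\beta\delta-\sum_np_n\ln p_n\le\beta\delta+\ln(V+1)\equiv\Delta .
\end{equation}
Use $p_{N\pm j}\le1$ in (\ref{eq:par}) with $j=\lceil\sqrt{\Delta V}\rceil$, which is admissible for large $L$. The result is
\begin{equation}
 \beta|\mu_N-\muG|\le\frac\Delta j+\frac{2K_0j}{\alpha V}\le C'\sqrt{\frac\Delta V},
\end{equation}
and (\ref{eq:mu}) follows.

\section{Correlation functions from a fixed number of angles}\label{sec:corr}

The exact discrete version of (\ref{eq:proj}) uses a number of angles of order $V$ \cite{Ormand}. We now show that a bounded number suffices when the compressibility is bounded. Return to a general system obeying (\ref{eq:hyp}), with $\tilde N\ge\alpha V$. Assume that the grand-canonical variance satisfies
\begin{equation}
 \operatorname{Var}_\mu(\Nop)\le\chi V\qquad\text{for }|\mu-\muG|\le\mu_0, \label{eq:var}
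\end{equation}
with fixed $\chi,\mu_0>0$. In this section $C'$ depends only on $\alpha$, $\chi$, $\mu_0$, $\beta$, $J$, $D$ and a bound on $|\muG|$, and $V$ exceeds a threshold depending on the same data. Let $G_A^\mu$ denote $G_A$ for the Hamiltonian $H-\mu\Nop$. It obeys (\ref{eq:main1}) with $J+|\mu|$ in place of $J$.

For $\lambda\ge1$ and $a\ge1$, let $M$ be the smallest odd integer not below $a\sqrt{\lambda V}$. Put $\theta_j=2\pi j/M$ and $j_0=\min(\lceil a^2\lambda\rceil,(M-1)/2)$. \emph{There is a constant $a$, depending only on the data listed above, such that every number-conserving $A$ supported on $\ell$ modes satisfies}
\begin{equation}
 \bigg|Z_N\langle A\rangle_N-\frac{\e^{-\beta\muG N}}M\sum_{|j|\le j_0}\e^{-\im N\theta_j}G_A^{\muG}(\theta_j)\bigg|
 \le\e^{\ell-\lambda}\|A\|\,Z_N . \label{eq:quad}
\end{equation}
With $\lambda=\ln(1/\epsilon)$, the sum has $O(\ln(1/\epsilon))$ terms and gives $Z_N$ to relative accuracy $\epsilon$. The same angles give the two- and four-point functions $\langle c_x^\dagger c_y\rangle_N$ and $\langle c_x^\dagger c_y^\dagger c_{y'}c_{x'}\rangle_N$ to accuracy $O(\epsilon)$, at any separation of the points. This counts the grand-canonical traces needed; it does not address the cost of computing one of them.

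\subsection{The weight of the $N$-particle sector}

Integrating (\ref{eq:main1}) over $\theta$ gives $p_n\le C'/\sqrt V$ for all $n$. The same holds for the distribution $p_n^\mu$ at any $\mu$ in the interval of (\ref{eq:var}). By Chebyshev's inequality, some $N'$ with $|N'-N|\le2\sqrt{\chi V}$ has $p_{N'}\ge1/(C'\sqrt V)$.

Apply (\ref{eq:par}) with centre $N'$. The choices $j=\pm\lceil\sqrt V\rceil$ and the two bounds just found give $|\muG-\mu_{N'}|\le C'/\sqrt V$. The choice $j=N-N'$ then gives
\begin{equation}
 p_N\ge\frac1{C'\sqrt V}. \label{eq:plow}
\end{equation}

For the tails, (\ref{eq:var}) implies $\sum_np_n\e^{t(n-N)}\le\e^{\chi Vt^2/2}$ when $|t|\le\beta\mu_0$. For $|j|\le V$ take $t=\gamma j/V$, with $\gamma=\min(1/\chi,\beta\mu_0)$. Then
\begin{equation}
 p_{N+j}\le p_{N+j}^{\muG+t/\beta}\,\e^{-tj+\chi Vt^2/2}\le\frac{C'}{\sqrt V}\,\e^{-\gamma j^2/(2V)} . \label{eq:tail}
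\end{equation}

\subsection{The truncated angular sum}

Multiply (\ref{eq:quad}) by $\e^{\beta\muG N}/G^{\muG}(0)$, so that $Z_N$ becomes $p_N$. The sum over all $M$ angles selects the particle numbers $N+kM$ with integer $k$. By (\ref{eq:tail}), the terms $k\ne0$ contribute at most
\begin{equation}
 \|A\|\sum_{k\ne0}p_{N+kM}\le\frac{C'\|A\|}{\sqrt V}\,\e^{-\gamma a^2\lambda/2}.
\end{equation}
If any angles are omitted, then $\theta_{j_0}\ge2a\sqrt{\lambda/V}$, because $M\le3a\sqrt{\lambda V}$. By (\ref{eq:main1}), the omitted angles contribute at most
\begin{equation}
 \frac{\e^\ell\|A\|}\pi\int_{\theta_{j_0}}^\infty\e^{-\theta^2V/C'}\dd\theta
 \le\frac{C'\e^\ell\|A\|}{\sqrt V}\,\e^{-a^2\lambda/C'} .
\end{equation}
By (\ref{eq:plow}), the two errors add up to at most $\e^{\ell-\lambda}\|A\|p_N$ for all $\lambda\ge1$ once $a$ is large enough. This proves (\ref{eq:quad}).

\appendix

\section{Time-averaged destruction operators}\label{app:filter}

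We prove (\ref{eq:P1})--(\ref{eq:P4}), with $J=1$ and $\beta\ge1$. Take
\begin{equation}
 f(t)=\frac1{I}\left(\frac{\sin(t/s)}{t/s}\right)^4\e^{-t^2/\beta},\qquad s=\frac1{96\sqrt D},
\end{equation}
where $I$ normalizes $\int f$ to one. The interval $|t|\le s$ alone gives $I\ge2s\,\e^{-1}\sin^41\ge s/3$. We use $|\sin u|\le\min(1,|u|)$ for real $u$, and $|\sin z|\le|z|\e^{|\operatorname{Im}z|}$ for complex $z$. With $v=2wD$ and $|\tau|\le\beta/2$, these give
\begin{gather}
 \int|t|f(t)\,\dd t\le6s, \label{eq:f1}\\
 \int|f(t+\im\tau)|\,\e^{v|t|}\dd t\le\frac3s\,\e^{2\beta/s+\beta/4}\int\e^{v|t|-t^2/\beta}\dd t\le K . \label{eq:f2}
\end{gather}

Write $c_{x,r}(t)=\e^{\im tH_{x,r}}c_x\e^{-\im tH_{x,r}}$. Clearly $\|b_{x,r}\|\le1$. Since $\|c_{x,r}(t)-c_x\|\le2|t|$, Eq.~(\ref{eq:f1}) gives $\|b_{x,r}-c_x\|\le12s\le1/8$. The anticommutator in (\ref{eq:P1}) thus differs from $1$ by at most $1/2$, which proves (\ref{eq:P1}).

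Next we use the argument of Lieb and Robinson \cite{LR}. Let $h_X(t)$ be evolved with $H_{x,r}$, and put $\Phi_X(t)=[h_X(t),c_x]$. Let $H^X$ be the sum of those terms of $H_{x,r}$ that meet $X$. Jacobi's identity gives
\begin{equation}
 \dot\Phi_X=\im[H^X(t),\Phi_X]-\im\big[h_X(t),[H^X(t),c_x]\big].
\end{equation}
The first term generates a unitary conjugation, so
\begin{equation}
 \|\Phi_X(t)\|\le\|\Phi_X(0)\|+2\|h_X\|\sum_{X'\cap X\ne\emptyset}\bigg|\int_0^t\|\Phi_{X'}(u)\|\,\dd u\bigg| .
\end{equation}
Multiply by $w^{\operatorname{dist}(x,X)}$ and sum over the terms of $H$ in the connected component of $x$. At $t=0$ this weighted sum is at most $2$. The distances of overlapping sets from $x$ differ by at most one, and $\sum_{X:X\cap X'\ne\emptyset}\|h_X\|\le D$. Gronwall's inequality therefore bounds the weighted sum by $2\e^{v|t|}$. As $\|[h_X,c_{x,r}(t)]\|=\|\Phi_X(-t)\|$, we obtain
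\begin{equation}
 \sum_{X:\operatorname{dist}(x,X)\ge r}\|[h_X,c_{x,r}(t)]\|\le2w^{-r}\e^{v|t|}. \label{eq:LR1}
\end{equation}
Duhamel's formula then gives
\begin{equation}
 \|c_{x,r+1}(t)-c_{x,r}(t)\|\le\frac2v\,w^{-r}\e^{v|t|}\le w^{-r-1}\e^{v|t|}. \label{eq:LR2}
\end{equation}
The function $f$ is entire and decays rapidly in horizontal strips. A shift of the contour in (\ref{eq:b}) yields
\begin{equation}
 b_{x,r}[\tau]=\int f(t+\im\tau)\,c_{x,r}(t)\,\dd t .
\end{equation}
Together with (\ref{eq:f2}), Eq.~(\ref{eq:LR1}) proves (\ref{eq:P3}). Likewise Eq.~(\ref{eq:LR2}) and $b_{x,0}[\tau]=c_x$ prove (\ref{eq:P2}).

For (\ref{eq:P4}), suppose that each $Y_x$ is supported in $\Lambda_j(x)$ and lowers the particle number by one. It annihilates all states in which $\Lambda_j(x)$ is empty, so $Y_x^\dagger Y_x\le\|Y_x\|^2\sum_{y\in\Lambda_j(x)}c_y^\dagger c_y$. Summing over $x$ gives, for any $T$,
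\begin{equation}
 \Big(\sum_x\|Y_xT\|_2^2\Big)^{1/2}\le D^{j/2}\max_x\|Y_x\|\;\|\Nop^{1/2}T\|_2 . \label{eq:low}
\end{equation}
Apply this to $Y_x=[H,c_x]$, for which $j=1$ and $\|Y_x\|\le2$. We have
\begin{equation}
 b_x-c_x=\im\int\dd t\,f(t)\int_0^t\dd u\,\e^{\im uH}Y_x\e^{-\im uH}.
\end{equation}
Since $H$ commutes with $\Nop$, Minkowski's inequality and (\ref{eq:f1}) give
\begin{equation}
 \Big(\sum_x\|(b_x-c_x)T\|_2^2\Big)^{1/2}\le12s\sqrt D\,\|\Nop^{1/2}T\|_2=\tfrac18\|\Nop^{1/2}T\|_2 .
\end{equation}
Hence $\sum_xb_x^\dagger b_x\ge(7/8)^2\Nop\ge\Nop/2$. Exchanging particles and holes gives the other half of (\ref{eq:P4}).

\section{Two operator inequalities}\label{app:two}

We first prove (\ref{eq:mult}). Call an operator of the form
\begin{equation}
 T=G(0)^{-1/2}\,W_0\e^{-\sigma_1H}W_1\cdots\e^{-\sigma_kH}W_k,\qquad\sigma_i\ge0,\quad\sum_i\sigma_i=\beta/2,
\end{equation}
a \emph{string}. The Schatten norm of index $\beta/\sigma$ of $\e^{-\sigma H}$ is $G(0)^{\sigma/\beta}$. H\"older's inequality therefore gives
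\begin{equation}
 \|T\|_2\le\prod_i\|W_i\| . \label{eq:holder}
\end{equation}

Suppose that all $W_i$ are supported outside $\Lambda_{r+1}(x)$, that each is even or odd, and that the number of odd ones is even. For $0\le\tau\le\beta/2$, form $T(\tau)$ by inserting $B_{x,q}[\tau]$ at the point where the imaginary time accumulated from the left is $\tau$. For fermions, include a minus sign for each odd $W_i$ to the left of the insertion. With these signs, passing a $W_i$ does not change $T(\tau)$. Thus $T(\tau)$ is continuous, with $T(0)=B_{x,q}T$ and $T(\beta/2)=TB_{x,q}[\beta/2]$.

Between the $W_i$, the derivative $\dot T(\tau)$ is, up to sign, the string with $[H-H_{x,r},B_{x,q}[\tau]]$ inserted instead. This commutator is odd and supported in $\Lambda_{r+1}(x)$. Its norm is at most $Kw^{-r}$ by (\ref{eq:P3}); for $q=+1$ use $B_{x,+1}[\tau]=b_{x,r}[-\tau]^\dagger$. Consequently
\begin{equation}
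 \cD_{x,q}T=-\int_0^{\beta/2}B_{x,q}^\dagger\,\dot T(\tau)\,\dd\tau
\end{equation}
is an integral of strings with two more odd factors, both supported in $\Lambda_{r+1}(x)$.

Start from the string $\Omega$. Because the balls are disjoint, this step can be repeated for $x_1,\dots,x_n$. Applying (\ref{eq:holder}) at the end gives the bound $(\beta Kw^{-r}/2)^n$, which is (\ref{eq:mult}) after $K$ is enlarged.

We now prove (\ref{eq:rel}). Write $b_x[\tau]$ as the sum over $j\ge0$ of the increments $b_{x,j}[\tau]-b_{x,j-1}[\tau]$. By (\ref{eq:P2}), (\ref{eq:low}) and Minkowski's inequality,
\begin{equation}
 \Big(\sum_x\|b_x[-\beta/2]T\|_2^2\Big)^{1/2}\le K\sum_jw^{-j}D^{j/2}\,\|\Nop^{1/2}T\|_2 .
\end{equation}
Decompose each $b_y^\dagger b_y$ in the same way, into number-conserving increments supported in $\Lambda_{j'}(y)$ and of norm at most $Kw^{-j'}$. Only modes $y\in\Lambda_{j+j'}(x)$ contribute to the part of $[b_x,Q]$ with indices $j,j'$. That part lowers the particle number by one, is supported in $\Lambda_{j+2j'}(x)$, and has norm at most $K(D/w)^{j+j'}$. Using (\ref{eq:low}) again,
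\begin{equation}
 \Big(\sum_x\|[b_x,Q]T\|_2^2\Big)^{1/2}\le K\sum_{j,j'}(D/w)^{j+j'}D^{j/2+j'}\,\|\Nop^{1/2}T\|_2 .
\end{equation}
Both series converge because $w=D^8$, and (\ref{eq:rel}) follows.

\end{document}
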